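\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Dq}{\mathfrak{D}_{qc}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}

\begin{document}
\title{Quasicircles and Dispersionless Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Dq$ be the space of normalized pairs $(f,g)$ of univalent functions on the unit disc and its exterior that have quasiconformal extensions. For $C^1$ pairs, Teo defined time variables $t_n$, $n\in\Z$, proved that they are coordinates in the infinitesimal sense, and obtained the dispersionless Toda hierarchy. We extend the infinitesimal uniqueness and the Lax equations to all of $\Dq$. We then show that the times determine the pair locally: the time map is injective on a Teichm\"uller neighbourhood of each point of an open dense subset of $\Dq$, which contains all $C^1$ pairs and all asymptotically conformal pairs. In particular, it is locally injective in the $C^1$ topology. In the $C^\alpha$ topology, $\alpha<1$, it is nowhere locally injective. Finally, all the flows of the hierarchy exist through a pair if and only if the pair is analytic.
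\end{abstract}
\maketitle

\section{Introduction}

The dispersionless Toda hierarchy \cite{TT5,TT1} is a system of commuting flows on pairs of power series. Wiegmann and Zabrodin \cite{WZ} found that it governs the exterior conformal map of an analytic curve, with the area and the harmonic moments as times. Teo \cite{T1} replaced the curve by a pair $(f,g)$ of independent conformal maps with $C^1$ extensions. The main result of \cite{T1} is that certain contour integrals $t_n$, $n\in\Z$, serve as local coordinates on the space $\fD$ of such pairs, and that $(g,f)$ satisfies the hierarchy in these coordinates. This was extended to general string equations in \cite{T2} and to the universal Whitham hierarchy in \cite{TTT}.

What is proved about the coordinates in these works is infinitesimal. A smooth deformation which fixes all the $t_n$ is trivial, and there are variations $\pa_n$ with $\pa_nt_m=\delta_{n,m}$. For a single curve, uniqueness is likewise formulated along deformations; see \cite{KMZ} and \cite[Proposition 1.1]{Za}. This leaves open whether two nearby pairs can have the same times, and whether the $\pa_n$ can be integrated.

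For a single curve the first question belongs to inverse potential theory. Uniqueness holds for starlike domains \cite{No}, there is a local theory for sufficiently regular boundaries \cite{Ch,Is}, and the moment map is locally injective on polynomials of fixed degree that are univalent near the closed disc \cite{KT,Tk}. Global uniqueness fails \cite{Sa1}, even for simply connected quadrature domains, as Lazebnik and Lundberg \cite{LL} recently showed. These results do not cover general pairs, whose times are not the moments of a positive measure.

In this paper we answer both questions on $\fD$, and we work in the larger space $\Dq$ of pairs with quasiconformal extensions. The curves $f(S^1)$ and $g(S^1)$ are then arbitrary quasicircles and need not be rectifiable. We first show that the differential of the time map $\bt=(t_n)$ is injective at \emph{every} point of $\Dq$, and that the Lax equations hold wherever the variations $\pa_n$ exist (Theorems \ref{inf} and \ref{lax}).

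Our main result is that $\bt$ is injective on a Teichm\"uller neighbourhood of each pair in an open dense subset of $\Dq$ (Theorems \ref{main} and \ref{generic}). This subset contains all of $\fD$, and more generally every pair whose dilatation near $S^1$ is smaller than an absolute constant. In particular, $\bt$ is locally injective on $\fD$ in the $C^1$ topology. This is optimal in the H\"older scale: for $\alpha<1$, every $C^\alpha$ neighbourhood of every point of $\fD$ contains two distinct rational pairs with the same times (Theorem \ref{sharp}). We do not decide local injectivity on the remaining nowhere dense subset of $\Dq$.

For the second question, we prove that all the flows exist through a pair in $\Dq$ if and only if $f$ and $g$ continue analytically across $S^1$ (Theorem \ref{flows}). Thus the times separate nearby points everywhere on $\fD$, but they can be varied freely only at analytic pairs. For a single curve, the two implications correspond to Cherednichenko's local solvability theorem \cite{Ch} and to the analyticity forced by a Schwarz function \cite{Sa2}. All our results except Theorem \ref{sharp} are proved for the general string equations of \cite{T2}.

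Section 2 collects background. Section 3 treats infinitesimal variations. Local injectivity is proved in Sections 4 and 5, the flows are discussed in Section 6, and pairs with equal times are constructed in Section 7, using an example given in the Appendix.

\section{Background Materials}

\subsection{Pairs of conformal mappings}
Let $\Del$ be the unit disc and $\Del^*$ its exterior. The space $\Dq$ consists of the pairs $P=(f,g)$, with $f$ univalent on $\Del$, $g$ univalent on $\Del^*$ and $f'(0)g'(\infty)=1$, such that both maps extend to quasiconformal homeomorphisms of $\hat\C$ fixing $0$ and $\infty$. We put $h=1/f$, so that
\[
g(w)=bw+O(1)\quad(w\to\infty),\qquad h(w)=b/w+O(1)\quad(w\to0).
\]
The substitution $(g(w),h(w))\mapsto(h(1/w),g(1/w))$ interchanges the two maps, and we often treat only one of them.

Teo's space $\fD$ consists of the pairs with $C^1$ extensions. We understand these to be diffeomorphisms, with $0,\infty$ off the two curves. Their complex dilatations tend to zero at $S^1$, that is, they are asymptotically conformal. The $C^1$ and $C^\alpha$ topologies refer to the values on $S^1$.

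In the Teichm\"uller topology, $P_k\to P$ means that $g_k=F_k\circ g$ and $h_k=\tilde F_k\circ h$, where $F_k,\tilde F_k$ are quasiconformal maps of $\C$ fixing $0$, which tend to the identity and whose dilatations tend to zero in $L^\infty$. By the Bers embedding theorem \cite[Chapter III]{Le}, this amounts to locally uniform convergence together with convergence of the Schwarzian derivatives in the hyperbolic supremum norm, and the Schwarzians that occur form an open set. In particular, $C^1$ convergence in $\fD$ implies Teichm\"uller convergence.

\subsection{Quasiconformal estimates}
Let $\Hp_\pm$ be the upper and lower half planes, and let $\Delta(z,R)$ be the disc with centre $z$ and radius $R$. Put
\[
X(s)=g(e^{-is}),\qquad Y(s)=h(e^{-is}).
\]
These $2\pi$-periodic functions are holomorphic on $\Hp_+$ and $\Hp_-$ respectively. To \emph{rescale at} $(\theta,\eta)$, where $\theta\in\R$ and $\eta>0$, means to put
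\begin{gather*}
x_0=X(\theta),\quad y_0=Y(\theta),\quad \xi=\eta X'(\theta+i\eta),\quad \zeta=\eta Y'(\theta-i\eta),\\
\hat X(u)=\frac{X(\theta+\eta u)-x_0}{\xi},\qquad \hat Y(u)=\frac{Y(\theta+\eta u)-y_0}{\zeta}.
\end{gather*}
We use the following standard facts; see \cite{AIM} and \cite[Chapter 5]{Po}.

\smallskip\noindent
(Q1) A $K$-quasiconformal map is locally quasisymmetric, with power bounds. As $\eta\to0$, the rescalings of $K$-quasiconformal pairs form a normal family, bounded in $W^{1,p}_{\rm loc}$ for some $p>2$, whose limits are $K$-quasiconformal maps of $\C$. There is $\kappa<1$ such that
\begin{equation}\label{dist}
C^{-1}(y/\eta)^{\kappa}\le\left|\frac{X'(\theta+iy)}{X'(\theta+i\eta)}\right|\le C(\eta/y)^{\kappa},\qquad 0<y\le\eta\le1.
\end{equation}
In particular, a limit which is a polynomial on its half plane has degree one.

\smallskip\noindent
(Q2) For every $\delta>0$ and all sufficiently small $k>0$, the following holds. If $\varphi:\Delta(z,R/k)\to\C$ is an embedding with dilatation $|\mu|\le k$, then $|\varphi-\ell|\le\delta R|\ell'|$ on $\Delta=\Delta(z,R)$ for some complex affine map $\ell$, and
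\[
\|\nabla\varphi\|_{L^8(\Delta)}\le CR^{-3/4}\diam\varphi(\Delta)
\]
with $C$ absolute. The first assertion follows from compactness and the second from Bojarski's theorem.

\subsection{Time variables and dispersionless Toda hierarchy}
The space $\mR=C(S^1)\cap H^{1/2}(S^1)$ is a Banach algebra with spectrum $S^1$, in which Laurent polynomials are dense. The pairing $\oint\phi_1\,d\phi_2$ extends continuously to $\mR$ and obeys Stokes' formula for continuous $W^{1,2}$ extensions (compare \cite{NS}). We regard a form $\phi_1d\phi_2$ as the functional $\phi\mapsto\oint\phi\phi_1d\phi_2$ on $\mR$. By the area theorem, $g,h\in\mR$.

Fix a holomorphic function $\mH(x,y)$ on $\C^*\times\C^*$. Throughout, we consider only pairs with $\mH_{xy}(g,h)\ne0$ on $S^1$. The case of \cite{T1} is $\mH=xy$, where this is no restriction. The times of \cite{T1,T2} are, for $n\ge1$,
\begin{gather*}
t_0=\frac1{2\pi i}\oint\mH_x(g,h)\,dg=-\frac1{2\pi i}\oint\mH_y(g,h)\,dh,\\
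t_n=\frac1{2\pi in}\oint\mH_x(g,h)g^{-n}dg,\qquad t_{-n}=\frac1{2\pi in}\oint\mH_y(g,h)h^{-n}dh .
\end{gather*}
They are defined on $\Dq$ and are holomorphic functions of $(g,h)\in\mR^2$.

Let $D=g(\Del)$ and $\psi=h\circ g^{-1}$. Let $\sigma(z)=\chi(z)\mH_x(z,\psi(z))$, where $\chi\in C_c^\infty(\C^*)$ equals $1$ near $\pa D$, and define
\begin{equation}\label{AE}
A(z)=\frac1\pi\iint_{\C\setminus D}\frac{\bar\pa\sigma(z')}{z-z'}\,d^2z',\qquad E=\sigma-A.
\end{equation}
Both functions are continuous, $A$ is holomorphic in $D$, and $E$ is holomorphic outside $\ov D$. Stokes' formula gives $E(z)=t_0/z+O(z^{-2})$ at $\infty$ and
\begin{equation}\label{cauchy}
A(z)=\frac1{2\pi i}\oint\frac{\mH_x(g,h)\,dg}{g-z}\quad\text{in }D,\qquad A(z)=\sum_{n\ge1}nt_nz^{n-1}\quad\text{near }0.
\end{equation}
Symmetrically, we obtain $\tilde A=-\sum nt_{-n}z^{n-1}$ and $\tilde E=t_0/z+O(z^{-2})$. On $S^1$,
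\begin{equation}\label{split}
\mH_x(g,h)=A(g)+E(g),\qquad \mH_y(g,h)=\tilde A(h)+\tilde E(h).
\end{equation}

Finally, put $\B_0=\log w$ and, for $n\ge1$,
\[
\B_n=(g^n)_{>0}+\tfrac12(g^n)_0,\qquad\B_{-n}=(h^n)_{<0}+\tfrac12(h^n)_0,
\]
where the subscripts select powers of $w$. With $\pa_n=\pa/\pa t_n$, the hierarchy is
\begin{equation}\label{Lax}
\pa_ng=\{\B_n,g\},\quad\pa_nh=\{\B_n,h\},\qquad\{F,G\}=wF'\pa_0G-wG'\pa_0F.
\end{equation}

\section{Infinitesimal variations and dispersionless Toda hierarchy}

A \emph{tangent vector} at $P\in\Dq$ is a pair of holomorphic functions $\dot g=\dot bw+O(1)$ on $\Del^*\setminus\{\infty\}$ and $\dot h=\dot b/w+O(1)$ on $\Del\setminus\{0\}$, such that $\dot X'/X'$ and $\dot Y'/Y'$ are $O(\log(2/|\im s|))$ for $|\im s|\le1$. By \eqref{dist},
\begin{equation}\label{radial}
|\dot X(\theta+i\eta)-\dot X(\theta)|\le C\eta\log(2/\eta)\,|X'(\theta+i\eta)|.
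\end{equation}
By the $W^{1,p}$ bound in (Q1) and H\"older's inequality, for fixed $R$ and small $\eta$,
\begin{equation}\label{L2}
\|\dot X'\|_{L^2(\Hp_+\cap\Delta(\theta,R\eta))}\le C_R\,\eta\log(2/\eta)\,|X'(\theta+i\eta)|.
\end{equation}
In particular, $\dot g,\dot h\in\mR$.

A family $P_\tau$ in $\Dq$ is \emph{holomorphic} if the coefficients of $g_\tau,h_\tau$ are holomorphic in $\tau$. Such a family is locally bounded in $\mR^2$, hence holomorphic with values in $\mR^2$. Its derivative is a tangent vector, by Cauchy's estimate and the classical bound $|\log(g'/b)|\le-\log(1-|w|^{-2})$.

As in \cite{T1,T2}, the variations of the times along a tangent vector are expressed through the form $\omega=\mH_{xy}(g,h)(\dot h\,dg-\dot g\,dh)$. Integration by parts gives
\begin{equation}\label{var}
2\pi i\,\dot t_0=\oint\omega,\qquad2\pi in\,\dot t_n=\oint g^{-n}\omega,\qquad2\pi in\,\dot t_{-n}=-\oint h^{-n}\omega.
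\end{equation}

\begin{lemma}\label{dense}
In $\mR$, the function $1/w$ is a limit of polynomials in $1/g$, and $w$ is a limit of polynomials in $1/h$. Consequently $\dot{\bt}=0$ implies $\omega=0$, and $\dot t_m=\delta_{n,m}$ for all $m$ implies $\omega=d\B_n$.
\end{lemma}
\begin{proof}
Let $G$ and $G_j$ be the images under $1/g$ of $\{|w|>1\}$ and $\{|w|>1-1/j\}$. Let $\varphi,\varphi_j$ be their normalized conformal maps onto $\Del$. By Rad\'o's convergence theorem \cite[Theorem 2.11]{Po}, $\varphi_j\to\varphi$ uniformly on $\ov G$. Since $\iint_G|\varphi_j'|^2\le\pi=\iint_G|\varphi'|^2$, the convergence also holds in the Dirichlet norm. Now approximate $\varphi_j$ by polynomials near $\ov G$ and compose with $1/g$.

Thus the integrals \eqref{var} determine $\omega$. For $d\B_n$ they are computed by residues, and give $\dot t_m=\delta_{n,m}$.
\end{proof}

On a general quasicircle we cannot divide the equation $\omega=0$ by $g'h'$. We use rescaling instead. For functions $v_\pm$ on $\Hp_\pm$, write
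\[
|v|(s)=\bigl(|v_+(s)|^2+|v_-(\bar s)|^2\bigr)^{1/2},\qquad s\in\Hp_+.
\]

\begin{theorem}\label{inf}
At every point of $\Dq$, a tangent vector with $\dot{\bt}=0$ is zero.
\end{theorem}
\begin{proof}
By Lemma \ref{dense}, $\dot Y\,dX=\dot X\,dY$ on $\R$. Put $v_+=\dot X/X'$ and $v_-=\dot Y/Y'$. We claim that if $s_k=\theta_k+i\eta_k$, $\eta_k\to0$ and $|v|(s_k)\ge\sqrt{\eta_k}$, then $v_+(s_k)/v_-(\bar s_k)\to1$.

Rescale at $(\theta_k,\eta_k)$. Pass to a subsequence along which $\hat X_k\to\hat X$, $\hat Y_k\to\hat Y$, and $(v_+(s_k),v_-(\bar s_k))/|v|(s_k)$ tends to a unit vector $(a_+,a_-)$. By \eqref{L2},
\[
\frac{\dot X(\theta_k+\eta_ku)}{X'(s_k)\,|v|(s_k)}\longrightarrow a_+
\]
strongly in $W^{1,2}$ of every upper half disc. The same holds for $\dot Y$ and $a_-$ in lower half discs. Test the equation against a smooth function of compact support and apply Stokes' formula in these half discs. Since $\hat X_k,\hat Y_k$ converge weakly in $W^{1,2}_{\rm loc}$, we get $a_-d\hat X=a_+d\hat Y$ on $\R$.

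Hence $a_\pm\neq0$, and $a_-\hat X|_{\Hp_+}$ and $a_+\hat Y|_{\Hp_-}$ form an entire function of polynomial growth. It is affine by (Q1). As $\hat X'(i)=\hat Y'(-i)=1$, we obtain $a_+=a_-$, which proves the claim.

The function $q(s)=v_+(s)\ov{v_-(\bar s)}$ is holomorphic and periodic. By the claim, $\liminf\re q\ge0$ as $\im s\to0$. The normalization of the pair gives $q(i\infty)=-|\dot b/b|^2$. By the minimum principle $q\equiv0$, so one of $v_\pm$ vanishes identically. The claim now forces $|v|(s)<\sqrt{\im s}$ near $\R$, so both vanish.
\end{proof}

A tangent vector $\pa_n$ with $\pa_nt_m=\delta_{n,m}$ is therefore unique if it exists.

\begin{theorem}\label{lax}
If $\pa_0$ and $\pa_n$ exist at a point of $\Dq$, then they satisfy \eqref{Lax}.
\end{theorem}
\begin{proof}
By symmetry, we may take $n\ge1$. Let $J=\mH_{xy}(g,h)(\pa_0g\,\pa_nh-\pa_ng\,\pa_0h)\in\mR$. Lemma \ref{dense} gives
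\begin{equation}\label{J}
J\,dg=\pa_0g\,d\B_n-\pa_ng\,d\B_0,\qquad J\,dh=\pa_0h\,d\B_n-\pa_nh\,d\B_0.
\end{equation}
Hence $\oint Jg^{-k}dg=0$ for large $k$, and there is a polynomial $p$ such that $\oint(J-p(g))\,d(g^{-k})=0$ for all $k\ge1$. By Lemma \ref{dense}, $J-p(g)$ has no positive Fourier modes. Arguing likewise with $h$, we see that $J$ is a Laurent polynomial.

We can now compare powers of $w$ as in \cite{TT1}. With $c=J-\pa_0\B_n$, \eqref{J} reads
\[
\pa_ng=\{\B_n,g\}-cwg',\qquad\pa_nh=\{\B_n,h\}-cwh'.
\]
If $\beta=\frac12b\,\pa_0(g^n)_0$, then $\{\B_n,g\}=\{\B_n-g^n,g\}=\beta w+O(1)$ at $\infty$, and $\{\B_n,h\}=\beta/w+O(1)$ at $0$. So $c$ is constant and $\beta-cb=\pa_nb=\beta+cb$. Thus $c=0$.
\end{proof}

\section{Local injectivity of the time variables}

Let $k_0>0$ be an absolute constant, to be chosen below. Denote by $\fD(K,r)$ the set of pairs having $K$-quasiconformal extensions with $|\mu|\le k_0$ on $\{e^{-r}<|w|<e^r\}$. We give it the topology of locally uniform convergence of $f|_\Del$ and $g|_{\Del^*}$. Fix $P\in\fD(K,r)$, and suppose that $P_0\ne P_1$ lie in a small neighbourhood of $P$ and have the same times. We shall derive a contradiction.

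A large absolute constant $L$ will be fixed at the end. In this section, the constants $C$ and those in $O(\cdot)$ are absolute and independent of $L$. We write $o(1)$ for a quantity which, for fixed $L$, can be made uniformly as small as we please by choosing first $k_0$, independently of $P,K,r,\mH$, and then the neighbourhood. We write $r'$ for a small radius which depends on $k_0,P,K,r,\mH$ but does not shrink with the neighbourhood. Integrals in $\theta$ are over one period.

Put
\begin{equation}\label{v}
v_+=\frac{X_1-X_0}{X_0'}\ \text{ on }\Hp_+,\qquad v_-=\frac{Y_1-Y_0}{Y_0'}\ \text{ on }\Hp_-.
\end{equation}
The set $Z=\{s\in\Hp_+:|v|(s)\ge\frac1{10}\im s\}$ is nonempty by the maximum principle. Its height tends to zero as the neighbourhood shrinks. Define
\[
\rho(\theta)=\max\Bigl\{\delta,\ \sup_{s\in Z}\bigl(\im s-|\theta-\re s|/L\bigr)\Bigr\},
\]
where $\delta>0$ is so small that $\int\rho^2\le2\int_{\rho>\delta}\rho^2$. The function $\rho$ is periodic, $1/L$-Lipschitz and uniformly small, and
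\begin{equation}\label{good}
|v|(s)\le\tfrac1{10}\im s\qquad\text{whenever }\im s\ge\rho(\re s).
\end{equation}
We will obtain incompatible lower and upper bounds for the $L^2$ norm of
\[
V(\theta)=v_+(s_\theta)-v_-(\bar s_\theta),\qquad s_\theta=\theta+i\rho(\theta).
\]

Rescale both pairs at $(\theta,\rho(\theta))$, using the numbers $x_0,y_0,\xi,\zeta$ of $P_0$. Put $\gamma=\mH_{xy}(x_0,y_0)$ and $m(\theta)=\gamma X_0'(s_\theta)Y_0'(\bar s_\theta)$, so that $\gamma\xi\zeta=\rho^2m$.

\begin{lemma}\label{local}
There are affine functions $a_\pm$ such that, for $|u|\le8L$,
\[
\hat X_0=u+o(1),\quad\hat Y_0=u+o(1),\quad\hat X_1=u+a_+(u)+o(1),\quad\hat Y_1=u+a_-(u)+o(1),
\]
and
\begin{equation}\label{slope}
|a_\pm(\pm i)|\le\tfrac1{10}+o(1),\qquad(|a_+'|^2+|a_-'|^2)^{1/2}\le\tfrac1{5L}+o(1).
\end{equation}
The curve $X_0(\bar s_\theta)$ and its interior lie in $D_0\cap D_1$. The curve $X_0(s_\theta)$ and its exterior lie outside $\ov D_0\cup\ov D_1$. There is an affine function $\ell$ such that, at the points $x_0+\xi z$ with $|z|\le4L$,
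\begin{equation}\label{Aaff}
A_j=\ell+o(1)\gamma\zeta\quad(j=0,1),\qquad E_1-E_0=\gamma\zeta\,(e(z)+o(1)),
\end{equation}
where $e=(\id+a_-)\circ(\id+a_+)^{-1}-\id$.
\end{lemma}
\begin{proof}
By (Q2) the four rescaled maps are nearly affine. Applying \eqref{good} at $u=\pm L+2i$ and at $u=i$ bounds their coefficients and gives \eqref{slope}.

In particular, $\hat X_j$ moves the points of $|u|\le2$ by less than $1/4$. So the rescaled disc $\Delta(-i,1/2)$ lies in both $D_j$, and $\Delta(i,1/2)$ lies outside both closures. This holds for every $\theta$. Since the $D_j$ are Jordan domains containing $0$, and both curves surround $0$, the assertions about the curves follow. By \eqref{cauchy}, $A_0=A_1$ inside the inner curve, and hence on the rescaled disc $\Delta(-i,1/2)$.

Let $d(R)=\diam\psi_j(\Delta(x_0,R))$. For $R\le r'$, (Q2) gives
\[
d(2R)\le2^{3/2}d(R),\qquad\|\bar\pa\sigma_j\|_{L^8(\Delta(x_0,R))}\le Ck_0|\gamma|R^{-3/4}d(R).
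\]
Take $R=4L|\xi|$, so that $d(R)\le CL|\zeta|$, and evaluate \eqref{AE} on $\Delta(x_0,R)$. The disc $\Delta(x_0,2R)$ contributes $O(k_0|\gamma|d(R))$. The dyadic annulus of radius $2^nR\le r'$ contributes an affine function, up to an error
\[
O\bigl(k_0|\gamma|4^{-n}d(2^nR)\bigr)=O\bigl(k_0|\gamma|2^{-n/2}d(R)\bigr).
\]
The rest is affine up to a fixed multiple of $R^2$. This is $o(1)|\gamma|d(R)$, because $d(R)/R^{3/2}$ is bounded below.

So each $A_j$ is affine up to $o(1)\gamma\zeta$. Since they agree on the rescaled disc $\Delta(-i,1/2)$, one affine function serves for both. Finally $E_j=\sigma_j-A_j$ and $\sigma_1-\sigma_0=\gamma(1+o(1))(\psi_1-\psi_0)$, which gives the last formula.
\end{proof}

By this lemma, $v_\pm(\theta+\rho u)=\rho\,(a_\pm(u)+o(1))$ for $|u|\le4L$ and $\pm\im u\ge1/2$.

\begin{lemma}\label{lower}
$\int\rho^2\le C\int|V|^2$.
\end{lemma}
\begin{proof}
Let $\phi(\theta)=|v|(s_\theta)$, and let $b_j$ be the leading coefficient of $g_j$. Moving the contour to $i\infty$ gives
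\[
\int v_+(s_\theta)\ov{v_-(\bar s_\theta)}\,(1+i\rho')\,d\theta=-2\pi|b_1/b_0-1|^2\le0.
\]
Therefore $2\re\int v_+\ov{v_-}\,d\theta\le L^{-1}\int\phi^2$, and $\int|V|^2\ge\frac12\int\phi^2$.

If $\rho(\theta)>\delta$, the supremum defining $\rho(\theta)$ is attained at a point $\theta^*+i\rho^*\in Z$. This point lies on the graph of $\rho$, and satisfies $\rho^*\ge\rho(\theta)$ and $|\theta-\theta^*|\le L\rho^*$. Rescale there. Over the interval $|\theta'-\theta^*|\le L\rho^*/8$, the graph lies in $\{|u-i|\le L/4,\ \im u\ge7/8\}$. On this interval \eqref{slope} gives
\[
\phi\ge\rho^*\bigl(\tfrac1{10}-\tfrac1{20}-o(1)\bigr)\ge\rho^*/30.
\]
So the Hardy--Littlewood maximal function of $\phi$ at $\theta$ is at least $\rho(\theta)/C$. The maximal theorem and the choice of $\delta$ finish the proof.
\end{proof}

For the upper bound we use primitives. Let $\mathbf A_j$ be the primitive of $A_j$ in $D_j$ with $\mathbf A_j(0)=0$, and let $\mathbf E_j=t_0\log z+O(1/z)$ be the primitive of $E_j$ outside $\ov D_j$. Define $\tilde{\mathbf A}_j,\tilde{\mathbf E}_j$ similarly. For a constant $c$, the functions
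\[
U_+=(\mathbf E_1-\mathbf E_0)\circ X_0,\qquad U_-=c-(\tilde{\mathbf E}_1-\tilde{\mathbf E}_0)\circ Y_0
\]
are bounded, periodic and holomorphic on $\{\pm\im s\ge\rho(\re s)\}$ respectively.

\begin{lemma}\label{jump}
For a suitable $c$, we have $|U_+(s_\theta)-U_-(\bar s_\theta)|\le C\rho^2|m|$ for all $\theta$.
\end{lemma}
\begin{proof}
Continue the logarithms along $\R$, using nearby branches for the two pairs. We first show that
\begin{equation}\label{action}
(\mathbf A_j+\mathbf E_j)(X_j)+(\tilde{\mathbf A}_j+\tilde{\mathbf E}_j)(Y_j)-\mH(X_j,Y_j)\quad\text{is constant on }\R.
\end{equation}
By the $L^8$ bounds, $X_j,Y_j$ are $C^{3/4}$ near $\R$, and $A_j,E_j,\tilde A_j,\tilde E_j$ are $C^{3/4}$ near the curves. Two points of a quasicircle can be joined on either side by arcs whose length is comparable to their distance. Hence, by \eqref{split}, the increment of \eqref{action} over an interval of length $\epsilon$ is at most a constant times $(\epsilon^{3/4})^{7/4}=\epsilon^{21/16}$. This proves \eqref{action}.

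Now fix $\theta$, and put $x_j=X_j(\theta)$, $y_j=Y_j(\theta)$ and $z^\pm=X_0(\theta\pm i\rho)$. Join $z^\pm$ to $x_j$ by the polygonal path through the points $X_j(\theta\pm i2^{-n}\rho)$, $n\ge0$. By (Q2) and Lemma \ref{local}, these paths stay on the respective sides of $\pa D_j$ and have length $O(|\xi|)$. On them,
\[
A_j=\ell+O(|\gamma\zeta|),\qquad E_j(z)=\mH_x(z,y_0)-\ell(z)+O(|\gamma\zeta|).
\]
Integrating, we get
\[
(\mathbf A_j+\mathbf E_j)(x_j)=\mathbf A_j(z^-)+\mathbf E_j(z^+)+\int_{z^-}^{z^+}\ell\,dz+\mH(x_j,y_0)-\mH(z^+,y_0)+O(\rho^2|m|).
\]
Since $\mathbf A_0(z^-)=\mathbf A_1(z^-)$, the difference between $j=1$ and $j=0$ is
\[
U_+(s_\theta)+\mH(x_1,y_0)-\mH(x_0,y_0)+O(\rho^2|m|).
\]
There is a symmetric formula in $y$. Insert both in the difference of the identities \eqref{action}, and use
\[
\mH(x_1,y_1)-\mH(x_1,y_0)-\mH(x_0,y_1)+\mH(x_0,y_0)=O(\rho^2|m|).\qedhere
\]
\end{proof}

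\begin{lemma}\label{upper}
$\int|V|^2\le(CL^{-1/4}+o(1))\int\rho^2$.
\end{lemma}
\begin{proof}
The function $e$ is affine, and $e(a_+(0))=a_-(0)-a_+(0)$. So \eqref{slope} gives $|V|/\rho\le C(|e(iL)|+|e(2iL)|+1/L)+o(1)$. By \eqref{Aaff},
\begin{equation}\label{Vbound}
|V|\le\Bigl(\frac CL+o(1)\Bigr)\rho+\frac C{|m|}\sum_{n=1}^2|U_+'(\theta+inL\rho)|.
\end{equation}

Interpolate between $U_+$ and $U_-$ linearly on the vertical segments of the strip $|\im s|\le\rho(\re s)$. We get a bounded periodic Lipschitz function $U$ on $\C$, holomorphic off the strip. By \eqref{Aaff} and its counterpart, $U_+'(s_\theta)$ and $U_-'(\bar s_\theta)$ are $O(\rho|m|)$. With Lemma \ref{jump}, this gives $|\nabla U|\le C\rho|m|$ in the strip. Write $p=\rho(\theta)$, $q=\rho(\theta')$ and $d=|\theta-\theta'|$. Differentiating the Cauchy--Pompeiu formula, with kernel $\cot\frac{s-s'}2$, we obtain
\begin{equation}\label{Ubound}
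|U_+'(\theta+inLp)|\le C\int_{d\le\pi}\frac{q^2|m(\theta')|}{(d+Lp)^2}\,d\theta',\qquad n=1,2.
\end{equation}

Put $T=d+p+q$. We claim that
\begin{equation}\label{weight}
|m(\theta')/m(\theta)|\le C\,(T^2/pq)^{1/8}.
\end{equation}
By (Q2), $|X_0''/X_0'|$ and $|Y_0''/Y_0'|$ are at most $1/(32|\im s|)$ for $|\im s|\le r'$. Integrate along the path which rises from $s_\theta$ to the height $\min(T,r')$, moves horizontally, and descends to $s_{\theta'}$, and along its mirror image. For $T\le r'$ this gives \eqref{weight} with exponent $1/16$, since $|\gamma|$ changes by a factor of at most $2$. For $T>r'$ there is an additional factor, bounded independently of the neighbourhood. It is absorbed by the larger exponent once $\sup\rho$ is small.

By \eqref{good}, $|V|\le\rho$, so $|V|^2\le\rho|V|$. Also $T\le2(d+Lp)$, and therefore
\[
\frac{p\,q^2}{(d+Lp)^2}\Bigl(\frac{T^2}{pq}\Bigr)^{1/8}\le CL^{-1/4}\,\frac{p^{5/8}q^{15/8}}{T^{3/2}}\le CL^{-1/4}\,\frac{p^{5/2}+q^{5/2}}{(d+p+q)^{3/2}}.
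\]
The double integral of the last fraction is at most $C\int\rho^2$. Multiply \eqref{Vbound} by $\rho$, integrate, and use \eqref{Ubound} and \eqref{weight}.
\end{proof}

Lemmas \ref{lower} and \ref{upper} are incompatible if we choose $L$ large, then $k_0$ small, and then the neighbourhood small. Moreover, a pair whose dilatations have supremum less than $k_0$ near $S^1$ has a Teichm\"uller neighbourhood contained in some $\fD(K,r)$. We have proved

\begin{theorem}\label{main}
There is an absolute constant $k_0>0$ such that $\bt$ is locally injective on every $\fD(K,r)$, in the topology of locally uniform convergence. Consequently, $\bt$ is injective on a Teichm\"uller neighbourhood of every pair whose dilatations have supremum less than $k_0$ near $S^1$. This includes all asymptotically conformal pairs and all of $\fD$. In particular, $\bt$ is locally injective on $\fD$ in the $C^1$ topology.
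\end{theorem}

For $\mH=xy$ and $h(w)=\ov{g(1/\bar w)}$, the theorem says that the area and the exterior harmonic moments locally determine an asymptotically conformal curve, whether or not it is rectifiable.

\section{Generic pairs of conformal mappings}

Call $f$ \emph{wiggly} if there are $\delta,R>0$ such that every hyperbolic disc of radius $R$ in $\Del$ contains a point where the Schwarzian derivative satisfies $(1-|w|^2)^2|Sf(w)|\ge\delta$. The notion is modelled on \cite{BJ}. A pair is wiggly if both $f$ and $1/g(1/w)$ are wiggly.

\begin{lemma}\label{wigdense}
The wiggly pairs form an open dense subset of $\Dq$.
\end{lemma}
\begin{proof}
Openness is clear from the Bers embedding. For density, take a maximal $R$-separated set $\{w_j\}$ in the hyperbolic metric, and let
\[
\varphi(w)=\sum_j\epsilon_j\frac{(1-|w_j|^2)^2}{(1-\bar w_jw)^4},
\]
where $|\epsilon_j|=1$ and $\bar\epsilon_jSf(w_j)\ge0$. After multiplication by $(1-|w|^2)^2$, the $j$th term has modulus $\cosh^{-4}(d(w,w_j)/2)$. A disc of radius $n$ contains $O(e^n)$ of the $w_j$. So $\varphi$ has finite hyperbolic norm, and for large $R$ the other terms contribute at most $1/2$ at $w_j$. Hence $Sf+\delta\varphi$ has hyperbolic modulus at least $\delta/2$ at each $w_j$. For small $\delta$ it is the Schwarzian of a nearby map, which we normalize to have the same derivative at $0$.
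\end{proof}

\begin{proposition}\label{wig}
The map $\bt$ is injective on a Teichm\"uller neighbourhood of every wiggly pair.
\end{proposition}
\begin{proof}
Otherwise there are two sequences, with terms $P_0\ne P_1$ having equal times, which converge to a wiggly pair. We suppress the index. The extensions are uniformly $K$-quasiconformal, and the dilatations of $g_1\circ g_0^{-1}$ and $h_1\circ h_0^{-1}$ tend to zero. Define $v_\pm$ by \eqref{v}, and fix a small $c>0$. Let $\eta$ be the greatest height of a point with $|v|(s)\ge c\im s$. Then $\eta\to0$.

Rescale at $(\theta,\eta)$, for any sequence of points $\theta$, and pass to limits $X,Y$ of $\hat X_0,\hat Y_0$. The maps $\hat X_1\circ\hat X_0^{-1}$ are bounded at $\hat X_0(i)$ and $\hat X_0(2i)$, so a subsequence converges to an affine function $\lambda z+a_+$. It satisfies
\[
|(\lambda-1)X(u)+a_+|\le c|X'(u)|\qquad\text{for }\im u=1.
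\]
By quasisymmetry, $X'(u)/X(u)\to0$ as $u\to\infty$ on this line, so $\lambda=1$. Thus $\hat X_1\to X+a_+$ and $\hat Y_1\to Y+a_-$, with $|a_+|^2+|a_-|^2\le c^2$.

The rescaled domain $D_0$ contains $\Delta(\hat X_0(-i),c_K)$, where $c_K>0$ depends only on $K$. Take $c<c_K/5$. Since $\theta$ was arbitrary, eventually the disc of half this radius lies in both rescaled domains, for all $\theta$. As in Lemma \ref{local}, it follows that $A_0=A_1$ on these discs.

Now choose $\theta$ so that $|v|(\theta+i\eta)=c\eta$. Then $(a_+,a_-)\neq0$. Put $\hat A_j(z)=A_j(x_0+\xi z)/(\gamma\zeta)$, and rescale $\sigma_j$ in the same way. By quasisymmetry and the area formula, $\iint_{|z|<R}|\bar\pa\hat\sigma_j|\le C'R^{N-1}$ for all $R\ge1$, with $C'$ and the integer $N$ independent of the index and of $c$. We can therefore pass to weak limits in the $N$th derivative of \eqref{AE}. As quasicircles have zero area, we get $\hat A_0^{(N)}\to\beta(z)$ and $\hat A_1^{(N)}\to\beta(z-a_+)$, where
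\[
\beta(z)=\frac{(-1)^NN!}{\pi}\iint_{X(\Hp_+)}\frac{\bar\pa\psi(z')\,d^2z'}{(z-z')^{N+1}},\qquad\psi=Y\circ X^{-1}.
\]
Hence $\beta(z)=\beta(z-a_+)$ on $\Delta(X(-i),c_K/2)$.

Next let $c\to0$. By symmetry we may assume that $a_+\ne0$ along a sequence. Taking limits once more, we obtain $K$-quasiconformal maps $X,Y$ for which $\beta'=0$ near $z_*=X(-i)$, and hence on $X(\Hp_-)$. The function
\[
A^*(z)=\frac1\pi\iint_{X(\Hp_+)}\Bigl(\frac{z-z_*}{z'-z_*}\Bigr)^N\frac{\bar\pa\psi(z')}{z-z'}\,d^2z'
\]
is continuous and has polynomial growth. On $X(\Hp_-)$ its $N$th derivative is $\beta$, so it equals a polynomial $p$ there. On $X(\Hp_+)$, the function $\psi-A^*$ is holomorphic. Thus $(p+\psi-A^*)\circ X$ continues $Y|_{\Hp_-}$ to an entire function of polynomial growth. By (Q1), $Y|_{\Hp_-}$ is affine.

On the other hand, the pairs $P_0$ are wiggly with uniform constants. This property passes to both limits, so $SY\not\equiv0$ on $\Hp_-$. This is a contradiction.
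\end{proof}

Combining this proposition with Lemma \ref{wigdense} and Theorem \ref{main}, we obtain

\begin{theorem}\label{generic}
The pairs having a Teichm\"uller neighbourhood on which $\bt$ is injective form an open dense subset of $\Dq$. This subset contains $\fD$ and all asymptotically conformal pairs.
\end{theorem}

\section{Existence of the dispersionless Toda flows}

Call $P\in\Dq$ \emph{analytic} if $f$ and $g$ continue holomorphically across $S^1$. By \eqref{dist}, their derivatives then have no zeros on $S^1$. A \emph{$t_n$-flow} through $P$ is a holomorphic family $P_\tau$ in $\Dq$, defined for small $\tau\in\C$, which equals $P$ at $\tau=0$ and satisfies $t_m(P_\tau)=t_m(P)+\tau\delta_{n,m}$.

\begin{proposition}\label{exist}
Let $P$ be analytic, and let $R>\max_{S^1}\max(|g|,|h|)$. There is a holomorphic family of analytic pairs $P_{\boldsymbol\tau}$ through $P$, defined for small $\sum_n|\tau_n|R^{|n|}$, with $\bt(P_{\boldsymbol\tau})=\bt(P)+\boldsymbol\tau$.
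\end{proposition}
\begin{proof}
Moving the contour in \eqref{cauchy}, we continue the functions $A,\tilde A$ of $P$ holomorphically across the curves. Put $A_{\boldsymbol\tau}=A+\sum_{n\ge1}n\tau_nz^{n-1}$ and $\tilde A_{\boldsymbol\tau}=\tilde A-\sum_{n\ge1}n\tau_{-n}z^{n-1}$. By \eqref{cauchy}, it suffices to solve
\[
\bigl(\mH_x(g,h)-A_{\boldsymbol\tau}(g)\bigr)_{\ge0}=0,\quad\bigl(\mH_y(g,h)-\tilde A_{\boldsymbol\tau}(h)\bigr)_{\le0}=0,\quad t_0(g,h)=t_0(P)+\tau_0.
\]
The unknowns are $(h)_{\ge0}$, $(g)_{\le0}$ and $b$. We work in the Banach algebra of Laurent series with $\sum|c_n|r^{|n|}<\infty$, where $r>1$ is close to $1$. The equations are holomorphic there, and all pairs near $P$ are univalent and analytic.

Hankel operators with symbols in this algebra are compact, being limits of operators of finite rank. So, modulo compact operators, the linearization is the direct sum of a map $\C\to\C$ and the two Toeplitz operators with symbol $\mH_{xy}(g,h)$ on nonnegative and on nonpositive powers. These two have opposite indices. Hence the linearization is Fredholm of index zero.

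Consider an element of its kernel. Differentiating \eqref{split} in $w$, we can write the first linearized equation as $(\omega/dg+E'(g)\dot g)_{\ge0}=0$. So $\omega$ continues to $\Del^*$ with at most a simple pole at $\infty$. Similarly, it continues to $\Del$ with at most a simple pole at $0$. Thus $\omega=\dot t_0\,dw/w=0$, and the element vanishes by \eqref{var} and Theorem \ref{inf}. The implicit function theorem now applies.
\end{proof}

For the converse, we first show that no boundary point is stationary for all flows.

\begin{lemma}\label{move}
Suppose that all $\pa_n$ exist at $P\in\Dq$, and let $w_0\in S^1$. Then $\pa_ng(w_0)\ne0$ for some $n$. The same holds for $h$.
\end{lemma}
\begin{proof}
Suppose that all $\pa_ng(w_0)$ vanish. By \eqref{radial}, $\pa_ng/g'\to0$ radially at $w_0$. Theorem \ref{lax} then gives $\pa_0\B_n(w_0)=0$ for all $n\ne0$. With $G=g^{-1}$, the generating function of the Faber polynomials gives
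\[
-\sum_{n\ge1}\frac{\B_n(w)}{n}z^{-n}=\log\frac{b(G(z)-w)}z-\frac12\log\frac{bG(z)}z.
\]
Apply $\pa_0$ at $w=w_0$, and use $\pa_0G=-(\pa_0g/g')\circ G$. We find
\[
\frac{\pa_0g(w)}{wg'(w)}=\frac{\pa_0b}{b}\,\frac{w-w_0}{w+w_0},\qquad w\in\Del^*.
\]
Now $\pa_0g$ is bounded near $-w_0$, while $|g'(w)|/(|w|-1)\to\infty$ by \eqref{dist}. So $\pa_0b=0$ and $\pa_0g=0$. The negative values of $n$ give $\pa_0h=0$ in the same way. This contradicts $\pa_0t_0=1$.
\end{proof}

\begin{proposition}\label{necessary}
If a $t_n$-flow through $P\in\Dq$ exists for each $n$, then $P$ is analytic.
\end{proposition}
\begin{proof}
Fix $w_0\in S^1$, put $x_0=g(w_0)$, and choose a flow with $\pa_ng(w_0)\neq0$. By S\l odkowski's theorem \cite{Sl}, $g_\tau\circ g^{-1}$ extends to a holomorphic motion $F_\tau$ of $\C$, and $D_\tau=F_\tau(D)$. Let $\Psi(\tau,z)$ be the function $A$ of $P_\tau$, minus $n\tau z^{n-1}$ if $n\ge1$. By \eqref{cauchy}, $\Psi$ is holomorphic on the connected open set $\{(\tau,z):z\in D_\tau\}$, and is independent of $\tau$ near $z=0$. So $\pa_\tau\Psi\equiv0$.

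By Rouch\'e's theorem, for $x,z$ in a small disc $\Delta$ about $x_0$, the equation $F_\tau(x)=z$ has a unique small solution $\tau(x,z)$. This solution is continuous, is holomorphic in $z$, and satisfies $\tau(z,z)=0$. Since $D$ is a Jordan domain, there is a smaller disc $\Delta'$ about $x_0$ such that $D\cap\Delta'$ lies in one component of $D\cap\Delta$. Fix $x_1\in D\cap\Delta'$. For $z\in D\cap\Delta'$, move $x$ from $z$ to $x_1$ within this component. We get
\[
A(z)=\Psi(0,z)=\Psi(\tau(x_1,z),z).
\]
The right side is a holomorphic function $A^*(z)$ on all of $\Delta'$.

By \eqref{split}, $\mH_x(g,h)=A^*(g)+E(g)$ on an arc about $w_0$. As $\mH_{xy}\neq0$, we can solve this equation for $h$. So $h$ is, on this arc, the continuous boundary value of a function holomorphic on the outer side. By Morera's theorem, $h$ continues across $S^1$ at $w_0$. The argument for $g$ is symmetric.
\end{proof}

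From Propositions \ref{exist} and \ref{necessary} and Theorem \ref{lax}, we conclude

\begin{theorem}\label{flows}
A pair in $\Dq$ lies on a $t_n$-flow for every $n\in\Z$ if and only if it is analytic. In that case all the flows exist simultaneously, as in Proposition \ref{exist}, and they solve the dispersionless Toda hierarchy \eqref{Lax}.
\end{theorem}

The positive flows alone do not force analyticity. If $\mH=xy$ and $g(w)=w$, then $h+n\tau w^{n-1}$ is a $t_n$-flow for every $n\ge1$ and every $f$ with $(f,g)\in\fD$.

\section{Pairs with the same time variables}

In this section $\mH=xy$. We call a pair in $\fD$ \emph{rational} if
\[
g=bw+c+\sum_j\frac{\mathsf a_j}{w-Q_j},\qquad h=\frac bw+\tilde c+\sum_j\frac{\mathsf b_j}{w-R_j},\qquad0<|Q_j|<1<|R_j|,
\]
with distinct poles and nonzero residues. By dilation and Runge approximation, such pairs are $C^1$ dense in $\fD$. Computing residues gives
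\[
A=h(\infty)+\sum_j\frac{\mathsf b_jg'(R_j)}{z-g(R_j)},\qquad\tilde A=g(0)+\sum_j\frac{\mathsf a_jh'(Q_j)}{z-h(Q_j)},
\]
and $t_0=bg'(0)-\sum\mathsf a_jh'(Q_j)$. So the times are functions of the \emph{data}
\[
g(0),\quad h(\infty),\quad bg'(0),\quad g(R_j),\quad\mathsf b_jg'(R_j),\quad h(Q_j),\quad\mathsf a_jh'(Q_j).
\]
There are as many data as parameters. By Theorem \ref{inf}, the data are local coordinates on the parameter space.

We use the same construction on the half planes. A \emph{model pair} is
\[
X=s+\sum_j\frac{a_j}{s-q_j},\qquad Y=s+\sum_j\frac{b_j}{s-p_j},\qquad q_j\in\Hp_-,\ p_j\in\Hp_+,
\]
with distinct poles and nonzero residues, such that the difference quotients of $X$ and $Y$ have no zeros on $\ov\Hp_+\times\ov\Hp_+$ and $\ov\Hp_-\times\ov\Hp_-$ respectively. Its data are $X(p_j)$, $b_jX'(p_j)$, $Y(q_j)$ and $a_jY'(q_j)$.

These are again local coordinates. Indeed, if they are stationary, so are the principal parts of $Y\circ X^{-1}$ and $X\circ Y^{-1}$. Then $\dot YX'-\dot XY'$ has no poles and vanishes at $\infty$, so it is zero. Now $\dot X/X'=\dot Y/Y'$ also has no poles and vanishes at $\infty$, so $\dot X=\dot Y=0$.

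In Proposition \ref{model} we construct two distinct model pairs with the same data. We insert them into a given pair at a small scale.

\begin{theorem}\label{sharp}
For $0<\alpha<1$, every $C^\alpha$ neighbourhood of every point of $\fD$ contains two distinct rational pairs with the same times. Moreover, the first assertion of Theorem \ref{main} is false without a smallness condition on the dilatation.
\end{theorem}
\begin{proof}
Fix a rational pair $(g_*,h_*)$. For a nearby rational pair $(g^o,h^o)$, a model pair $(X,Y)$ and small $r$, put $w=1-irs$ and
\[
g(w)=g^o(w)-irg_*'(1)(X(s)-s),\qquad h(w)=h^o(w)-irh_*'(1)(Y(s)-s).
\]
Away from $w=1$, the added terms are holomorphic in $r$ and of order $r^2$. By the implicit function theorem, we can choose $(g^o,h^o)=(g_*,h_*)+O(r^2)$, holomorphically in $r$ and the model parameters, so that all the data of $(g,h)$ not attached to the new poles equal those of $(g_*,h_*)$.

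The functions
\[
X^r(s)=\frac{g(1-irs)-g_*(1)}{-irg_*'(1)},\qquad Y^r(s)=\frac{h(1-irs)-h_*(1)}{-irh_*'(1)}
\]
are then holomorphic in $r$ and equal $X,Y$ at $r=0$. The remaining data of $(g,h)$ are determined by $X^r(p_j)$, $b_j(X^r)'(p_j)$, $Y^r(q_j)$ and $a_j(Y^r)'(q_j)$. Apply the implicit function theorem at each of the two model pairs of Proposition \ref{model}. For small $r>0$, we obtain two distinct choices of $(g,h)$ with the same data.

The added terms change the difference quotients by a small amount, unless both arguments are within $O(r)$ of $1$. In that region the difference quotients are close to nonzero constant multiples of those of $X$ and $Y$. So $g(w)$ and $h(1/w)$ are bi-Lipschitz on $|w|\ge1$, uniformly as $r\to0$. They also converge uniformly to $g_*,h_*$ on $S^1$. Hence both pairs lie in $\fD$, have uniformly quasiconformal extensions, and converge to $(g_*,h_*)$ in $C^\alpha$. Both assertions follow.
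\end{proof}

\appendix
\section{Two model pairs with the same data}

We look for a pair whose data have a reflection symmetry which the pair lacks. The same principle, with a different construction, is used in \cite{LL}.

\begin{proposition}\label{model}
There are two distinct model pairs with the same data.
\end{proposition}
\begin{proof}
We start from the pair
\[
X_*=s-\frac1{s+i},\qquad Y_*=s-\frac1{s-i}+\lambda s^5\prod_{j=1}^6\Bigl(1+\frac{is}{j\delta}\Bigr)^{-1},
\]
which has a common critical point at $0$. Here $\lambda$ is a large negative number, and $\delta>0$ is small depending on $\lambda$. Both functions are invariant under the reflection $\varphi(s)\mapsto-\ov{\varphi(-\bar s)}$.

The difference quotient of $s-1/(s-i)$ is $(ss'-i(s+s'))/((s-i)(s'-i))$. For $s,s'\in\ov\Hp_-$, the numerator has modulus at least $|ss'|$, and hence at least $|s+s'|/2$. So the quotient has modulus at least a constant times $M=\min(1,|s|^2+|s'|^2)$. The last term of $Y_*$ changes it by $O(|\lambda|\delta^2M)$. Thus the difference quotient of $Y_*$ vanishes on $\ov\Hp_-\times\ov\Hp_-$ only at $(0,0)$. The same holds for $X_*$ on $\ov\Hp_+\times\ov\Hp_+$.

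\emph{A family fixing all the data but one.} Let $X=s+\kappa^2/(s-q)$, with $(\kappa,q)$ near $(i,-i)$. Its critical points are $c_\pm=q\pm\kappa$, and its critical values are $u_\pm=q\pm2\kappa$. Determine $Y$ near $Y_*$ by keeping all $X(p_j)$ and $b_jX'(p_j)$ fixed. Then $\dot Y-Y'\dot X/X'$ is regular at the $p_j$, and partial fractions give
\[
\frac{\dot X}{X'}=\frac\kappa2\sum_\pm\frac{\pm\dot u_\pm}{s-c_\pm},\qquad\dot Y=\frac\kappa2\sum_\pm\pm\dot u_\pm\frac{Y'(s)-Y'(c_\pm)}{s-c_\pm}.
\]
The two remaining data $F_1=Y(q)$ and $F_2=\kappa^2Y'(q)$ therefore satisfy
\[
\dot F_1=\tfrac12\bigl(\dot u_+Y'(c_+)+\dot u_-Y'(c_-)\bigr),\qquad\dot F_2=\tfrac\kappa2\bigl(\dot u_+Y'(c_+)-\dot u_-Y'(c_-)\bigr).
\]
As $Y_*'(-2i)$ is close to $8/9$, the level curve of $F_1$ can be parametrized by the increment $\tau$ of $u_+$. Write $Y'=\sum n_k(s-c_+)^k$. Along this curve, $\dot u_-=-n_0/Y'(c_-)$, $\dot F_2=\kappa n_0$, and
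\[
\dot n_k=(k+1)\Bigl(\frac\kappa2n_{k+2}+\frac34n_{k+1}\Bigr)+n_0r_k,
\]
where the $r_k$ are holomorphic and $r_0=(1-n_0/Y'(c_-))/(8\kappa)$.

At $\tau=0$ we have $(n_0,\dots,n_4)=(0,2i,3,-4i,5\lambda-5)$. Let $O(1)$ denote numbers bounded independently of $\lambda$ and $\delta$. At $\tau=0$ we then get $\dot n_0=3i$, $\dot n_1=O(1)$ and $\dot n_2=\frac{15}2i\lambda+O(1)$. Hence
\[
n_0=3i\tau+\nu\tau^2+\cdots,\qquad\nu=-\tfrac{15}8\lambda+O(1),
\]
and $\nu$ is real by symmetry. If $c_Y$ is the critical point of $Y$ near $0$, it follows that
\[
F_2=F_2(0)-\tfrac32\tau^2+\bigl(\tfrac{i\nu}3+O(1)\bigr)\tau^3+\cdots,\qquad c_Y-c_+=-\tfrac32\tau+\bigl(\tfrac{i\nu}2+O(1)\bigr)\tau^2+\cdots.
\]

The reflection sends the pair at $\tau$ to the pair at $-\bar\tau$, and conjugates $F_2$. The function $F_2$ is real on an arc $\tau=x+i(\nu/9+O(1))x^2+\cdots$, with $x$ real. On this arc, the pairs at $\tau$ and $-\bar\tau$ have the same data, and their critical points have the same imaginary parts. Moreover,
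\[
\im(c_Y-c_+)=\bigl(\tfrac\nu3+O(1)\bigr)x^2+\cdots>0
\]
if $-\lambda$ is large and $x\ne0$ is small. Conjugate both pairs by the same small vertical translation, so that $\im c_+<0<\im c_Y$. They remain distinct and still have equal data.

\emph{Univalence.} By compactness, a zero $(s,s')\in\ov\Hp_-\times\ov\Hp_-$ of the difference quotient of $Y$ must be close to $(0,0)$. This quotient is a holomorphic function of $s+s'$ and $(s-s')^2$, and $Y_*=Y_*(0)+is^2+s^3+\cdots$. So its zeros near $(0,0)$ satisfy
\[
s+s'-2c_Y=\Gamma\,(s-s')^2,\qquad\text{with $\Gamma$ close to }i/4.
\]
For $d=s-s'$, this gives $\im(\Gamma d^2)<\im(s+s')\le-|\im d|$. Thus $d\neq0$ and $|\im d|\le|d|^2$. Then $d^2$ has argument close to zero, so $\im(\Gamma d^2)>0$, a contradiction. The same argument applies to $-X(-s)$. Both pairs are therefore model pairs.
\end{proof}

\end{document}
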